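\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, amsfonts, enumitem}
\usepackage[colorlinks = true, citecolor = blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{MainTheorem}{Theorem}
\newtheorem{MainCorollary}[MainTheorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{setup}{Setup}
\newtheorem{example}[theorem]{Example}

\newcommand{\textdef}[1]{\textit{#1}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\inn}{Inn}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
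\DeclareMathOperator{\GamL}{\Gamma L}
\DeclareMathOperator{\PGamL}{P\Gamma L}
\DeclareMathOperator{\wreath}{wr}
\renewcommand{\wr}{\wreath}

\begin{document}
\title{The primitive sections of homogeneous edge-colored graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An edge-colored complete graph, for instance a metric space, is homogeneous if every color-preserving bijection between finite sets of vertices extends to an automorphism. The finite primitive examples are known from the solution of Cherlin's conjecture on binary permutation groups. However, homogeneity is lost on passing to a block system, so that result does not identify the primitive groups from which an imprimitive example is built. We identify them up to finitely many exceptions, with no bound on the number of colors. Apart from the groups on Cherlin's list there is exactly one infinite family, namely $\PGL_2(q)$ acting on the cosets of a dihedral group of order $2(q+1)$. In particular, every sufficiently large nonabelian composition factor of the isometry group of a finite homogeneous metric space is an alternating group or $\PSL_2(q)$.
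\end{abstract}
\maketitle

\section{Introduction}

By an \textdef{edge-colored graph} we mean a complete graph with a color on each edge; there may be any number of colors. Such a graph is \textdef{homogeneous} if every color-preserving bijection between finite sets of vertices extends to an automorphism. A metric space is an edge-colored graph, and a finite edge-colored graph becomes a metric space once its colors are named by numbers in $[1,2]$. In the language of permutation groups, the finite homogeneous edge-colored graphs correspond to the transitive binary groups whose orbitals are all self-paired.

The finite examples are classified for two colors \cite{Ga76}, for three colors \cite{La86}, and when the colors are the distances in a graph \cite{Ca80}. Other special classes are treated in \cite{BBKL,BN,Ni}, and Lachlan's theory gives a rough description for any \emph{fixed} number of colors (see \cite{CL86,Ch00}). With no bound on the number of colors, the main result is Cherlin's conjecture on \emph{primitive} binary groups. Cherlin \cite{Ch16} proved it for affine groups, Wiscons \cite{Wi16} reduced the rest to almost simple groups, and Gill, Liebeck and Spiga \cite{GLS22} completed the proof. The imprimitive case has been regarded as very difficult (see \cite{GG}). A block of a homogeneous graph is homogeneous, so Cherlin's list describes the minimal blocks, but a quotient need not be homogeneous. For example, the icosahedron is homogeneous, while the group $\PSL_2(5)$ induced on its six diagonals is not binary.

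Let $B\subseteq C$ be blocks of imprimitivity, possibly trivial, for the automorphism group of a homogeneous edge-colored graph $X$. We call the group induced by the stabilizer of $C$ on the translates of $B$ inside $C$ a \textdef{section} of $X$. If $X$ is finite, then $\aut X$ embeds in an iterated wreath product of primitive sections, so these are the pieces from which $X$ is built. We prove the following, in which the graph may be finite or infinite.

\begin{MainTheorem}\label{thm.A}
With finitely many exceptions, a finite primitive group that is a section of a homogeneous edge-colored graph is one of
\begin{enumerate}
\item $S_n$ in its natural action,
\item a dihedral group of prime degree,
\item $V\rtimes O(V)$, where $V$ is a $2$-dimensional anisotropic quadratic space over a finite field, or
\item $\PGL_2(q)$, $q\ge4$, acting on the cosets of a dihedral subgroup of order $2(q+1)$.
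\end{enumerate}
Conversely, each of these groups is a section of a finite homogeneous edge-colored graph.
\end{MainTheorem}

The first three families are on Cherlin's list. The fourth comes from an infinite family of homogeneous graphs that contains the icosahedron (Example~\ref{exam.Planes}). It is essential that the edges be undirected: the regular action of any group is binary, and it has every transitive action of that group as a quotient. We do not determine the exceptions; the only one we know is $S_6$ on $10$ points (Example~\ref{exam.Ten}). Nor do we determine how the sections may be assembled. The theorem nevertheless has consequences for all finite homogeneous edge-colored graphs.

\begin{MainCorollary}\label{cor.B}
There is an absolute constant $c$ with the following property. Let $X$ be a finite homogeneous edge-colored graph with $n\ge 2$ vertices and $r$ colors.
\begin{enumerate}
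\item Every composition factor of $\aut X$ is cyclic, alternating, of the form $\PSL_2(q)$, or of order at most $c$.
\item $X$ contains a monochromatic clique with at least $n^{1/r}-c$ vertices.
\end{enumerate}
\end{MainCorollary}

Lexicographic powers of complete graphs show that the second bound is sharp up to the value of $c$.

As in \cite{Wi16}, the proof is organized by the O'Nan--Scott Theorem. It uses the classification of the finite simple groups, but not the solution of Cherlin's conjecture. Elements that swap two points while fixing a third are central to \cite{Ch16} and \cite{Wi16}, and passage to a suborbit is a basic device in \cite{GLS22}. Our starting point is that, for undirected colors, both ideas have versions that survive in every quotient.

\section{Preliminaries}

Groups act on the right, and they are finite except when they act on a possibly infinite graph. We write $G_W$ for the pointwise stabilizer of $W$ and $\kappa(M)$ for the number of conjugacy classes of $M$. A statement about \textdef{large} values of a parameter asserts the existence of a constant beyond which it holds. The proof of such a statement appeals only to earlier statements, at parameters that tend to infinity with the given one.

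\subsection{Primitive groups}

We say that a permutation group $(Y,A)$ is a \textdef{product action} if $Y=\Delta^k$ with $k,|\Delta|\ge2$ and $S^k\le A\le A_1\wr S_k$, where
\begin{itemize}
\item $S$ is a transitive normal subgroup of $A_1\le\sym(\Delta)$,
\item $A$ is transitive on the coordinates, and
\item the stabilizer in $A$ of the first coordinate induces all of $A_1$ on it.
\end{itemize}
The last condition can always be arranged by suitably identifying the coordinates \cite{Ko89}. We call $(\Delta,A_1)$ the \textdef{component}; it is primitive if $A$ is. In the following form of the O'Nan--Scott Theorem (see \cite[Chapter~4]{DM96}), twisted wreath products and affine groups with an imprimitive linear stabilizer are counted as product actions.

\begin{fact}\label{fact.ONS}
A finite primitive group $(Y,A)$ is of one of the following types.
\begin{description}
\item[Product] $(Y,A)$ is a product action.
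\item[Diagonal] The socle is $T^k$ with $T$ nonabelian simple and $k\ge2$, and $Y$ is $T^k$ modulo diagonal left multiplication. The stabilizer of $[1,\ldots,1]$ lies between $\inn T$ and $\aut T\times S_k$, and its image in $S_k$ is primitive if $k\ge3$.
\item[Almost simple] The socle is nonabelian simple.
\item[Affine] $A=V\rtimes A_0$, where $V$ is a vector space over $\F_p$ and $A_0\le\GL(V)$ is irreducible and primitive as a linear group.
\end{description}
\end{fact}

\begin{fact}[\cite{Ca81}]\label{fact.TwoTrans}
A finite $2$-transitive group has an abelian or simple socle. In the nonabelian case, with finitely many exceptions, the socle is an alternating group in its natural action, $\PSL_n(q)$ on points or hyperplanes, a rank one group of Lie type on the cosets of a Borel subgroup, or $\operatorname{Sp}_{2n}(2)$ on a class of quadratic forms.
\end{fact}

An action is \textdef{generously transitive} if any two points are swapped by some element.

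\begin{lemma}\label{lem.Generous}
Let $M$ act generously transitively on $Y$.
\begin{enumerate}
\item The rank is at most $\kappa(M)$, and $|Y|\le(\kappa(M)|M|)^{1/2}$.
\item If the induced group is regular, then it is an elementary abelian $2$-group. In particular, it is not regular if it is primitive and $|Y|\ge3$.
\item If the induced group is not regular, then there are distinct $i,j,l\in Y$ such that $(i,j)$ is $M$-conjugate to $(j,l)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The permutation character is multiplicity-free, so (1) follows from the Cauchy--Schwarz inequality. In (2), every element has square $1$. For (3), choose $j$ and $i\ne l$ with $l\in i^{M_j}$; then $(i,j)$, $(j,i)$ and $(j,l)$ are conjugate.
\end{proof}

\subsection{Homogeneous graphs}

Monochromatic complete graphs and regular polygons are homogeneous (see \cite{Ch16}), and they account for the first two families in Theorem~\ref{thm.A}. The other two have a common source.

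\begin{example}\label{exam.Planes}
Let $(V,Q)$ be a nondegenerate $4$-dimensional quadratic space over $\F_q$ of Witt index $1$, with polar form $\beta$. Fix $0\neq e\in V$, set
\[X:=\{v\in V: Q(v)=0,\ \beta(v,e)=1\},\]
and give the edge $\{v,w\}$ the color $\beta(v,w)$. Let $\emptyset\ne W\subseteq X$. A singular vector orthogonal to some $v\in W$ is a multiple of $v$, so it is zero if it is also orthogonal to $e$. Thus a linear combination of $W\cup\{e\}$ vanishes if and only if it is singular and orthogonal to $W\cup\{e\}$, a condition that depends only on the coefficients and the colors. A color-preserving bijection $W\to W'$ therefore extends to an isometry $\langle e,W\rangle\to\langle e,W'\rangle$ fixing $e$, and then to an element of $O(V)_e$ by Witt's Theorem. So $X$ is homogeneous, and $O(V)_e$ induces $\aut X$.

If $Q(e)=0$, this is the affine orthogonal group of the anisotropic plane $e^\perp/\langle e\rangle$. If $Q(e)\ne0$, then $O(V)_e$ induces $\PGL_2(q)$ on the conic in the projective plane of $e^\perp$, and $v\mapsto\langle e,v\rangle^\perp$ is a two-to-one map from $X$ onto the $q(q-1)/2$ lines missing the conic. This yields the fourth family. In this case $X$ is a model of the finite upper half plane (see \cite{Te99}), and the quotient is the elliptic scheme of \cite{HX06}. For $q=4$, $X$ is the icosahedron.
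\end{example}

\begin{example}\label{exam.Ten}
Take $q=3$ above. The same argument shows that the $20$ nonzero singular vectors, colored by $\beta$, form a homogeneous graph; the color $0$ joins $v$ only to $-v$. This graph appears in \cite{Ca80}. The group induced on the $10$ pairs $\{\pm v\}$ is $S_6$ acting $2$-transitively.
\end{example}

\subsection{Admissible groups}

Let $X$ be an edge-colored graph and $G\le\aut X$. We call $(X,G)$ a \textdef{homogeneous pair} if every color-preserving bijection between finite subsets is induced by $G$. In this case, a block with the group induced by its stabilizer is again a homogeneous pair. So is an orbit of $G_W$, for $W$ finite, with the group induced by $G_W$.

\begin{definition}
A finite permutation group $(Y,A)$ is \textdef{admissible} if it is the group induced on a block system in some homogeneous pair $(X,G)$. We call the quotient map $X\to Y$ a \textdef{cover}, and we speak of \textdef{vertices} of $X$ lying over \textdef{points} of $Y$. An action is admissible if the induced permutation group is, and a subgroup $J\le M$ is \textdef{admissible in $M$} if the action on its cosets is.
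\end{definition}

Finite sections of homogeneous graphs are admissible. Admissible groups are generously transitive, since the transposition of two vertices preserves colors.

\begin{lemma}\label{lem.Closure}
Let $J$ be admissible in $M$, and let $J\le K\le M$.
\begin{enumerate}
\item $J$ is admissible in $K$, and $K$ is admissible in $M$.
\item The image of $J$ is admissible in any homomorphic image of $M$.
\item $J$ and $K$ have the same orbits on the cosets of $K$ in $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1) and (2) amount to passing to a block or to a coarser block system. Generous transitivity says that $g^{-1}\in JgJ$ for all $g\in M$. So for $k\in K$ we have $gk\in Jk^{-1}g^{-1}J\subseteq KgJ$, whence $KgK=KgJ$.
\end{proof}

Whenever $(Y,A)$ is admissible, we fix a cover and write $A[W]$ for the image of $G_W$ in $A$, where $W$ is a finite set or list of vertices. This group fixes the points under $W$, but it may be much smaller than their stabilizer. A \textdef{partial involution} is a color-preserving permutation $\sigma$ of a finite set of vertices with $\sigma^2=1$.

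\begin{lemma}\label{lem.Involutions}
Let $(Y,A)$ be admissible, $W$ a finite set of vertices, and $x$ a vertex.
\begin{enumerate}
\item A partial involution can be extended to one whose domain includes any given finite set. In particular, it is induced by an element of $G$ whose image in $A$ has square $1$.
\item $A[W,x]$ is admissible in $A[W]$, and each of its cosets there contains an element of square $1$. Hence $A[W]$ acts admissibly on each of its orbits on $Y$.
\item Every group between $A[W,x]$ and $A[W]$ is generated by involutions.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g\in G$ induce the partial involution $\sigma$, and let $v$ lie outside its domain. Then so does $v^g$. Since $\sigma^2=1$ and the edges are undirected, extending $\sigma$ by $v\leftrightarrow v^g$ still preserves colors. Repeating this until the domain contains a vertex over every point gives (1).

The first claim of (2) holds because $G_W$ induces a homogeneous pair on the orbit of $x$. For the second, apply (1) to the partial involution that fixes $W$ and swaps $x$ with $x^g$, where $g\in G_W$. Finally, $A[W]=1$ once $W$ has a vertex over every point, so (3) follows from (2) by induction.
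\end{proof}

If $b$ is a vertex over $y$, we call $A[b]$ a \textdef{vertex group} at $y$. The last two lemmas give the following, which we will use without further reference.

\begin{corollary}\label{cor.Vertex}
Let $(Y,A)$ be admissible, and let $J$ be a vertex group at $y$.
\begin{enumerate}
\item $A$ and $A_y$ are generated by involutions.
\item $J$ is admissible in $A$, and $J\cap J^g$ is admissible in $J$ for all $g\in A$.
\item $J$ has the same orbits on $Y$ as $A_y$, and it acts admissibly on each.
\item Any two points are swapped by an involution of $A$, and any two points in the same $A_y$-orbit are swapped by an involution of $A_y$.
\end{enumerate}
\end{corollary}

The next lemma records what is left in a quotient of the reflection in a perpendicular bisector.

\begin{lemma}\label{lem.Bisector}
Let $(Y,A)$ be admissible, let $y,y',z$ be distinct points with $y'\in y^{A_z}$, and let $b$ lie over $y$. Then there are a vertex $b'$ over $y'$ and an element of $A$ that swaps $y$ with $y'$ and fixes $z^{A[b,b']}$ pointwise. If also $z\in (y')^{A_y}$, then $z^{A[b,b']}$ is the orbit of $z$ under the stabilizer of $y'$ in $A[b]$.
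\end{lemma}
\begin{proof}
Take $x$ over $z$. As $A[x]$ has the same orbits as $A_z$, some $b'\in b^{G_x}$ lies over $y'$. Every vertex in the $G_{b,b'}$-orbit of $x$ is joined to $b$ and to $b'$ by the same color. Choose one such vertex over each point of $z^{A[b,b']}$. By homogeneity, some element of $G$ fixes them all and swaps $b$ with $b'$. The last claim is Lemma~\ref{lem.Closure}(3) for $A[b,b']\le A[b]_{y'}\le A[b]$.
\end{proof}

\begin{lemma}\label{lem.Component}
Let $J$ be admissible in $M$, and let $F\le M$ be a quasisimple group, not contained in $J$, whose distinct $J$-conjugates commute. Set $E:=\langle F^J\rangle$. Then $JE$ induces, on some set, a primitive admissible group in which $J$ fixes a point and $E/Z(E)$ is a minimal normal subgroup.
\end{lemma}
\begin{proof}
Act on the cosets of a maximal subgroup of $JE$ containing $J$. Then $E$ is transitive, and since $J$ is transitive on its factors, the kernel meets $E$ inside $Z(E)$. A nontrivial abelian normal subgroup of a primitive group is self-centralizing, so $Z(E)$ acts trivially.
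\end{proof}

\section{Product type}

We begin the proof of Theorem~\ref{thm.A} by restricting the product actions. Those that remain will be handled together with their components.

\begin{proposition}\label{prop.Product}
If a primitive admissible group is a product action on $\Delta^k$, then its component is $2$-transitive and $k$ is bounded by an absolute constant.
\end{proposition}

\begin{setup}
Let $(Y,A)$ be an admissible product action with component $(\Delta,A_1)$, and let $P$ be the image of $A$ in $S_k$. Fix $0\in\Delta$, and set $y:=(0,\ldots,0)$ and $H:=(A_1)_0$. Let $J=A[b]$ be a vertex group at $y$. Since $A=S^kA_y$, the group $A_y\le H\wr S_k$ maps onto $P$, and its stabilizer of the first coordinate induces $H$ there.
\end{setup}

The first lemma does not require primitivity, and it will be needed in Section~\ref{sec.Bounded}.

\begin{lemma}\label{lem.Line}
The group $A_1$ is generously transitive and is generated by involutions.
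\end{lemma}
\begin{proof}
Let $L$ be the setwise stabilizer in $A$ of the line $\Delta\times\{0\}^{k-1}$. It induces $A_1$ on the line, and it contains every element that maps two points of the line into the line. This gives the first claim. The group $J\cap L$ contains $A[b,b']$ for any $b'$ over another point of the line, so it is generated by involutions. If $g\in L$ moves $y$, write $g=jt$ with $j\in J$ and $t^2=1$. Then $t$ swaps $y$ and $y^g$, so $t$ and $j$ lie in $L$. Such elements $g$ generate $L$.
\end{proof}

\begin{lemma}\label{lem.TwoFactors}
If $A$ is primitive and $k=2$, then $A_1$ is $2$-transitive.
\end{lemma}
\begin{proof}
Suppose not. Let $Q$ consist of those $h\in H$ for which $d^h\in d^{H_e}$ whenever $d$ and $e$ lie in different $H$-orbits. This is a normal subgroup of $H$. Let $A^+:=A_y\cap(H\times H)$.

Take $g\in A_y\setminus A^+$, say $(d,e)^g=(e^{h_2},d^{h_1})$. If $d$ and $e$ lie in different $H$-orbits, then an involution of $A_y$ swapping $(d,e)$ and $(d,e)^g$ interchanges the coordinates, so it has the form $(u,v)\mapsto(v^f,u^{f^{-1}})$ with $f\in H$. Thus $h_1f$ fixes $d$ and $f^{-1}h_2$ fixes $e^{h_2}$. As $d$ and $e$ were arbitrary, the first component $h_1h_2$ of $g^2$ lies in $Q$. For $v\in A^+$ we have $(gv)^2=g^2v^gv$, so the first components of $v^g$ and $v$ are mutually inverse modulo $Q$. Hence inversion is an automorphism of $H/Q$, and $H/Q$ is abelian.

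We now show that $Q=1$. Color the pairs from $\Delta$ by their $A_1$-orbits; by Lemma~\ref{lem.Line} the colors are undirected. Let $Q(w)$ be the conjugate of $Q$ that is attached to the point $w$, and for $d\ne w$ let $O(w,d)$ be the $Q(w)$-orbit of $d$. If $wx$ and $wd$ have the same color and $xd$ has a different one, then
\begin{equation}\label{eq.Orbits}
O(x,d)\subseteq d^{(A_1)_{w,x}}\subseteq O(w,d).
\end{equation}
The first inclusion is the definition of $Q$. The second holds because $H/Q$ is abelian, so that $(A_1)_{w,x}$ preserves every $Q(w)$-orbit within the $(A_1)_w$-orbit of $x$.

Choose $\Omega=O(w,d)$ of least size, and let $i$ be the color of $wd$. Every $x\in\Omega\setminus\{d\}$ is joined to $d$ in color $i$, since otherwise \eqref{eq.Orbits} gives $O(x,d)\subseteq\Omega\setminus\{x\}$. The graph of color $i$ is connected and not complete, so some $i$-neighbor $x$ of $w$ is joined to $d$ in a color $j\ne i$. By \eqref{eq.Orbits} and minimality, $O(x,d)=\Omega$. The same argument now shows that every point of $\Omega\setminus\{d\}$ is joined to $d$ in color $j$. Thus $\Omega=\{d\}$. So $Q(w)$, and therefore $(A_1)_{w,d}$, fixes every $i$-neighbor of $w$. By connectivity $(A_1)_{w,d}=1$, and $Q=1$.

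It follows that the elements of $A_y\setminus A^+$ are involutions and that $H$ is abelian. Considering the points $(d,0)$, we see that $H$ is generously transitive on each of its orbits, so it has exponent at most $2$. Thus $A_y$ has exponent $2$ and is abelian. But $g$ fixes $|\Delta|$ points, so it is centralized by two point stabilizers, which generate $A$. This is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.Product}]
First assume that $P$ is primitive and $k\ge3$. Looking at the points that differ from $y$ in one coordinate, we see that $P$ is generously transitive. By Lemma~\ref{lem.Generous}, some $g\in A_y$ takes a pair of coordinates $(i,j)$ to $(j,l)$ with $l\ne i$. Suppose that $d,e\ne0$ lie in different $H$-orbits, and let $z$ have $d$ in coordinate $i$, $e$ in coordinate $j$, and $0$ elsewhere. An element of $A_y$ swapping $z$ and $z^g$ would take $j$ to both $l$ and $i$. So $A_1$ is $2$-transitive.

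With Lemma~\ref{lem.TwoFactors}, this proves $2$-transitivity whenever $P$ is primitive. If $P$ were imprimitive, we could group the coordinates into maximal blocks. The new component would then be $2$-transitive while preserving a product structure, which is absurd. So $P$ is primitive.

Send each point to the set of coordinates in which it differs from $y$. This shows that the image $P^*$ of $J$ in $S_k$ has the same orbits on subsets as $P$, and that it acts admissibly on each. In particular $P^*$ is primitive. If $k$ is large, then by \cite{CNS84} either $P^*$ has a regular orbit on subsets or $P^*\ge\alt(k)$. The first case contradicts Lemma~\ref{lem.Generous}(2). The second contradicts Lemma~\ref{lem.Pairs} below, whose proof is independent of this proposition.
\end{proof}

\begin{corollary}\label{cor.Socle}
Suppose that a primitive admissible group has a minimal normal subgroup $T^k$, with $T$ nonabelian simple, and is not of diagonal type. Then it is almost simple, or it is a product action with $k$ coordinates whose component is $2$-transitive with socle $T$.
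\end{corollary}
\begin{proof}
In the product case, the socles of the components generate a normal subgroup, which cannot be abelian. It is therefore a nonregular minimal normal subgroup, and so it is the only minimal normal subgroup.
\end{proof}

\section{Diagonal type}

Next we treat diagonal type. The simple groups not covered here will be dealt with in Section~\ref{sec.Bounded}.

\begin{proposition}\label{prop.Diagonal}
If a primitive admissible group of diagonal type has socle $T^k$, then $k\le3$, no element of order $5$ in $T$ is conjugate to its square, and $T$ is not $\PSL_2(q)$ with $q$ large.
\end{proposition}

The second condition rules out every $T$ containing $\alt(7)$, hence all alternating and classical groups of large degree or dimension. The following trivial observation will be used more than once.

\begin{lemma}\label{lem.Semilinear}
If a semilinear involution of an $\F_q$-space swaps nonzero vectors $v$ and $\mu v$, where $\mu\in\F_q$, then $\mu^{1+\phi}=1$ for the associated field automorphism $\phi$. In particular, $\mu$ has order at most $\sqrt q+1$.
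\end{lemma}
\begin{proof}
The image of $\mu v$ is $\mu^\phi\mu v$, and $\phi^2=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.Diagonal}]
Let $y:=[1,\ldots,1]$, and suppose that $k\ge4$. The points with a single nontrivial entry show that the primitive group induced on the coordinates is generously transitive. So some $g\in A_y$ takes a pair of coordinates $(i,j)$ to $(j,l)$ with $l\ne i$. Let $z$ have nontrivial entries of different orders in coordinates $i$ and $j$, and $1$ elsewhere. This is the only representative of $z$ in which $1$ is repeated. As before, no element of $A_y$ can swap $z$ and $z^g$. Hence $k\le3$.

Now let $t\ne t'$ be conjugate in $T$. An involution of $A_y$ swaps $[t,1,\ldots,1]$ and $[t',1,\ldots,1]$. So there are $\alpha\in\aut T$ with $\alpha^2=1$ and $\varepsilon=\pm1$ such that $x\mapsto(x^\alpha)^\varepsilon$ swaps $t$ and $t'$. (The sign is needed when $k=2$.) If $t'=t^2$, then $t^4=t$, so $t$ does not have order $5$. If $T=\PSL_2(q)$, identify a Sylow subgroup in the defining characteristic with $\F_q$. Take $t=1\in\F_q$, and let $t'$ be the square of a primitive element. Then $\alpha$ normalizes the Sylow subgroup and acts on it semilinearly, so Lemma~\ref{lem.Semilinear} bounds $q$.
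\end{proof}

\section{Alternating groups}

We now turn to socles built from alternating groups. Our aim is the following.

\begin{proposition}\label{prop.Alt}
If $m$ is large, then the only primitive admissible group with a minimal normal subgroup of the form $\alt(m)^k$ is $S_m$ in its natural action.
\end{proposition}

By Lemma~\ref{lem.Generous}(1), an admissible subgroup $J$ of $\alt(m)$ or $S_m$ satisfies
\begin{equation}\label{eq.Order}
|J|\ge\sqrt{m!}\;e^{-O(\sqrt m)}.
\end{equation}
A primitive subgroup of $S_m$ not containing $\alt(m)$ has order less than $50m^{\sqrt m}$ \cite{Ma02}. So for large $m$, \emph{an admissible subgroup that is primitive, for instance one that is transitive on $2$-subsets, contains $\alt(m)$}.

\begin{lemma}\label{lem.Pairs}
For large $m$, the actions of $\alt(m)$ and $S_m$ on $2$-subsets are not admissible.
\end{lemma}
\begin{proof}
Suppose that such an action $(Y,A)$ is admissible. Let $b$ and $w$ be any vertices over $\{1,2\}$ and $\{3,4\}$, respectively. We claim that $A[b,w]$ contains an element that swaps $1$ with $2$ and fixes $3$.

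Set $\Omega:=\{1,\ldots,m\}\setminus\{3,4\}$. The group induced by $A[w]$ on $\Omega$ is admissible in $\sym(\Omega)$ and transitive on $2$-subsets, so it contains $\alt(\Omega)$. Take $w'$ over $\{3,5\}$, and let $K:=A[w,w']$. Then $K$ fixes $3$ and $4$, and the pairs $\{3,j\}$ show that $K$ is generously transitive on each of its orbits on $\Omega$. If it were regular on each, we would have $|K|\le2^m$, contrary to \eqref{eq.Order} in degree $m-2$. So by Lemma~\ref{lem.Generous}(3), there are distinct $i,j,l\in\Omega$ in one $K$-orbit with $\{j,l\}\in\{i,j\}^K$. After replacing $w'$ by a $G_w$-conjugate, we may assume that $i=1$ and $j=2$.

Some element of $K$ swaps $1$ and $2$, and so takes $\{2,l\}$ to a pair $\{1,l'\}$. By Lemma~\ref{lem.Closure}(3), $A[w,w',b]$ has the same orbits on $\{1,2\}^K$ as the stabilizer of $\{1,2\}$ in $K$. Hence it too contains an element taking $\{2,l\}$ to $\{1,l'\}$. This element proves the claim.

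Now apply Lemma~\ref{lem.Bisector} with $y=\{1,2\}$, $y'=\{3,4\}$ and $z=\{1,3\}$. By the claim, some element swaps $\{1,2\}$ with $\{3,4\}$ while fixing both $\{1,3\}$ and $\{2,3\}$. Such an element fixes $3$, a contradiction.
\end{proof}

\begin{lemma}\label{lem.Natural}
Let $m$ be large, and let $(Y,A)$ be primitive and admissible with a minimal normal subgroup $\alt(m)^k$. Then $Y=\Delta^k$ with $|\Delta|=m$, and $\alt(\Delta)^k\le A\le\sym(\Delta)\wr S_k$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop.Diagonal}, Corollary~\ref{cor.Socle} and Fact~\ref{fact.TwoTrans}, we may assume that $A$ is $\alt(m)$ or $S_m$. Let $J$ be a vertex group at $y$. As $A_y$ is admissible, it is not primitive on the $m$ letters. So if $Y$ is not the natural set, then $y$ is a subset of size $s$ with $2\le s<m/2$, or a partition into $t\ge2$ parts of size $s\ge2$.

For a subset, the suborbit of those $y'$ with $|y'\setminus y|=2$ maps onto the $2$-subsets of the complement of $y$. The group induced by $J$ on this complement is admissible in the symmetric group and transitive on $2$-subsets, so it contains the alternating group. Its action on $2$-subsets is admissible, contrary to Lemma~\ref{lem.Pairs}. For a partition with $s<8$, the number $t$ is large. The suborbit obtained by exchanging two letters maps onto the pairs of parts of $y$, and the same argument applies.

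If $s\ge8$ and $t\ge3$, take two partitions that agree outside three parts and whose intersection matrix on these parts is
\[\begin{pmatrix}s-3&1&2\\0&s-2&2\\3&1&s-4\end{pmatrix}.\]
The entry $s-3$ occurs once, and its row and its column have different numbers of nonzero entries. So the two partitions cannot be swapped.

Finally, let $t=2$. Exchanging two letters of one part with two of the other gives a suborbit $\Lambda_1\times\Lambda_2$, where $\Lambda_i$ is the set of $2$-subsets of the $i$th part. Thus $J$ is edge-transitive on the complete bipartite graph on $\Lambda_1\cup\Lambda_2$, so the subgroup fixing both parts is transitive on each $\Lambda_i$. By \eqref{eq.Order}, $|J|\ge s!\,2^{s-O(\sqrt s)}$. This forces both projections of that subgroup to contain $\alt(s)$, and it rules out a diagonal subgroup. Hence $J\ge\alt(s)^2$. The admissible action of $J$ on $\Lambda_1\times\Lambda_2$ now contradicts Lemma~\ref{lem.Pairs} if $J$ fixes the parts, and Lemma~\ref{lem.TwoFactors} if it does not.
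\end{proof}

If $F$ is quasisimple with $F/Z(F)=\alt(m)$, we write $F_i$ for the derived subgroup of the preimage in $F$ of the stabilizer of the letter $i$.

\begin{lemma}\label{lem.OneLetter}
Let $J$ be admissible in $M$, and let $F\le M$ be quasisimple with $F/Z(F)=\alt(m)$, where $m$ is large. If distinct $J$-conjugates of $F$ commute, then $J$ contains some $F_i$.
\end{lemma}
\begin{proof}
Assume that $F\not\le J$, and set $E:=\langle F^J\rangle$. By Lemmas~\ref{lem.Component} and~\ref{lem.Natural}, $J$ fixes a point $y$ in the natural action of $JE$ on $\Delta^k$. Let $i$ be the entry of $y$ in the coordinate belonging to $F$. If $F_i\not\le J$, the same lemmas applied to $F_i$ show that $J$ fixes a point $y'$ differing from $y$ in every coordinate. Then $JE$ acts admissibly on the orbit of $(y,y')$. This orbit contains a pair $(y',y'')$ with $y''\ne y$, and no element swaps these two ordered pairs.
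\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.Alt}]
Let $(Y,A)$ be as in Lemma~\ref{lem.Natural}. If $k=1$, a vertex group at $y$ contains $\alt(Y\setminus\{y\})$ by Lemma~\ref{lem.OneLetter}. Lemma~\ref{lem.Bisector} then produces a transposition in $A$.

Suppose that $k\ge2$, and let $a$ be a vertex over $y=(0,\ldots,0)$. Call a point an \emph{$i$-neighbor} if it differs from $y$ in coordinate $i$ only. There are $G_a$-conjugate vertices over a $1$-neighbor and a $2$-neighbor. Let $\sigma$ be a partial involution that swaps them, fixes $a$, and has a vertex over every point in its domain. It determines an element $\bar\sigma\in A_y$, which interchanges the first two coordinates.

Take vertices $w_1,w_2$ over points $z_1,z_2$ that agree in the first coordinate and in no other. Then $A[w_1,w_2]$ stabilizes the first coordinate. By two applications of Lemma~\ref{lem.OneLetter}, it has a normal subgroup $\alt(\Delta')$ inside the first factor of the socle, with $|\Delta\setminus\Delta'|\le2$. Let $d_1$ and $d_2$ be the first entries of $z_1^{\bar\sigma}$ and $z_2^{\bar\sigma}$. They are distinct, and they depend only on the second entries of $z_1$ and $z_2$. After moving $(w_1,w_2)$ by an element of $G$ with a suitable image in $\alt(\Delta)^k$, we may assume that $0,d_1,d_2$ are distinct elements of $\Delta'$.

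Extend $\sigma$ to a partial involution defined at $w_1$ and $w_2$, and then to some $u\in G$. The set $W:=\{w_1,w_2,w_1^u,w_2^u\}$ is $u$-invariant. Two more applications of Lemma~\ref{lem.OneLetter} show that $A[W]$ contains $\alt(\Delta'\setminus\{d_1,d_2\})$, so some $a'\in a^{G_W}$ lies over a $1$-neighbor. Since $u$ fixes $a$ and normalizes $G_W$, the vertices $a'$ and $(a')^u$ have the same colors to $W\cup\{a\}$. Thus an element of $A[W,a]$ takes a $1$-neighbor to a $2$-neighbor. But $A[W,a]$ fixes $y$ and stabilizes the first coordinate, a contradiction.
\end{proof}

\section{Classical groups of large dimension}

The goal of this section is the following.

\begin{proposition}\label{prop.Classical}
If $T$ is a classical simple group of large dimension, over any finite field, then no primitive admissible group has a minimal normal subgroup of the form $T^k$.
\end{proposition}

\begin{setup}
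Let $T$ be classical in characteristic $p$, with natural module $V$ of dimension $n$. A \textdef{point of $V$} is a totally singular $1$-space. In the linear case every subspace counts as totally singular and $U^\perp:=V$; a \textdef{duality} is then an automorphism of $T$ not induced by $\GamL(V)$. A \textdef{subspace action} is a primitive action of an almost simple group with socle $T$ in which either the stabilizer lies in the class $\mathcal C_1$ of \cite{KL90}, or $T$ is symplectic, $p=2$, and the action is on a class of quadratic forms.
\end{setup}

The next fact follows from Aschbacher's Theorem, the orders of the geometric subgroups \cite[Chapter~4]{KL90}, and Liebeck's bound for the remaining ones \cite{Li85}.

\begin{fact}\label{fact.Half}
If $M$ is a point stabilizer in a primitive almost simple group with socle $T$, and the action is not a subspace action, then $|M|\le|T|^{1/2+o(1)}$ as $n\to\infty$, uniformly in the field.
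\end{fact}

\begin{lemma}\label{lem.Subspace}
For large $n$, a primitive admissible group with a minimal normal subgroup $T^k$ is a subspace action, or a product action whose component is a $2$-transitive subspace action.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop.Diagonal}, Corollary~\ref{cor.Socle} and Fact~\ref{fact.TwoTrans}, it suffices to rule out an almost simple group $(Y,A)$ that is not a subspace action. Let $M:=A_y$. Applying Lemma~\ref{lem.Generous}(1) to $Y$ and to each suborbit gives
\[|A:M|\le\kappa(A)\,(\kappa(M)|M|)^{1/2}.\]
We have $\kappa(A)=|T|^{o(1)}$ by \cite[Corollary~1.2]{FG12}, and $\kappa(M)\le(|M|\,|F(M)|)^{1/2}$ by \cite{GR06}, where $F(M)$ is the Fitting subgroup.

As $M$ is not parabolic, $O_p(M\cap T)=1$. So the preimage of $F(M)\cap T$ in $\GL(V)$ is a nilpotent $p'$-group. It is monomial over the algebraic closure, so its order is at most $n!\,|V|$. Hence $|F(M)|=|T|^{o(1)}$. Altogether $|T|\le|M|^{7/4}|T|^{o(1)}$, which contradicts Fact~\ref{fact.Half} because $4/7>1/2$.
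\end{proof}

We use this to show that vertex groups are not much smaller than point stabilizers. A bar denotes the image in the quotient of $M$ by its solvable radical.

\begin{lemma}\label{lem.Covering}
Let $n$ be large, let $J$ be admissible in $M$, and let $T$ be subnormal in $\bar M$. Suppose that the stabilizers in $T$ of the points of $V$ are all $\bar J$-conjugate, or that $T$ is linear and the same holds for the stabilizers of $2$-spaces. Then $T\le\bar J$.
\end{lemma}
\begin{proof}
Otherwise, by Lemmas~\ref{lem.Component} and~\ref{lem.Subspace}, $N_{\bar J}(T)$ has a fixed point in a subspace action. Its elements other than dualities then preserve a proper nonzero subspace or, in the symplectic case, a quadratic form. So they are not transitive on the points of $V$, nor on the $2$-spaces in the linear case.
\end{proof}

\begin{lemma}\label{lem.Points}
For large $n$, no almost simple group with socle $T$ acts admissibly on the points of $V$.
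\end{lemma}
\begin{proof}
Suppose that $A$ does. Let $J$ be a vertex group at $y=\langle v\rangle$, and set $V_1:=y^\perp/y$. Since $J$ is transitive on the points of $V_1$, Lemma~\ref{lem.Covering} shows that it induces at least the simple classical group $T_1$ there.

The stabilizer of $y$ in $\PGamL(y^\perp)$ is $R\rtimes\GamL(V_1)$, where $R$ consists of the maps $w\mapsto w+f(w)v$ with $f\in V_1^*$. It acts faithfully on the set $\mathcal H$ of hyperplanes of $y^\perp$ not containing $y$, and $|\mathcal H|$ is a power of $p$. Let $\tilde J$ be the group induced by $J$ on the projective space of $y^\perp$. Then $\tilde J$ is transitive on $\mathcal H$. In the linear case this is because $J$ has two orbits on points, hence two on hyperplanes. In the other cases, the members of $\mathcal H$ are the spaces $\langle y,x\rangle^\perp$ for points $x\not\subseteq y^\perp$, and these $x$ form a suborbit.

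Suppose that $\tilde J\cap R=1$. Then the last term of the derived series of $\tilde J$ is a quasisimple cover of $T_1$ with center of order prime to $p$, and its orbits on $\mathcal H$ have length a nontrivial power of $p$. But $T_1$ has no proper subgroup of $p$-power index \cite{Gu83}. So $\tilde J$ contains an element of $R$ with $f\neq0$.

Choose orthogonal points $y',z\subseteq y^\perp$, different from $y$, with $f(y')=0$ and $f(z)\ne0$. Our element fixes $y'$ and moves $z$ to another point $z^*$ of $\langle y,z\rangle$. By Lemma~\ref{lem.Bisector}, some element of $A$ swaps $y$ and $y'$ while fixing $z$ and $z^*$. This is impossible, as $\langle z,z^*\rangle$ contains $y$ but not $y'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.Classical}]
Let $(Y,A)$ be as in Lemma~\ref{lem.Subspace}, let $M:=A_y$, and let $J$ be a vertex group at $y$. We look for a classical simple group $T_1$, subnormal in $\bar M$ and with natural module $V_1$ of dimension at least $n/3$, together with some $y'\in Y$ such that $M_{y'}$ normalizes $T_1$ and fixes a point of $V_1$.

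Suppose that we have found them. The suborbit of $y'$ maps onto the $\bar M$-class of the stabilizer in $T_1$ of that point, so $\bar J$ acts transitively and admissibly on this class. By Lemma~\ref{lem.Covering}, $T_1\le\bar J$. The points of $V_1$ form a block in this action, and the group induced on the block contradicts Lemma~\ref{lem.Points}.

For a subspace action we make the following choices. Throughout, $U'$ is a subspace of the same dimension as $U$ that meets $U$ in a hyperplane, and the point of $V_1$ is read off from $U+U'$ or from $U\cap U'$.
\begin{enumerate}[label=(\alph*)]
\item $T$ is linear, $A$ contains no duality, and $y=U$, where we may assume that $\dim U\le n/2$. Take $y'=U'$ and $V_1=V/U$.
\item $T$ is linear and $y=\{U,W\}$, where $\dim U=n-\dim W<n/2$. Take $y'=\{U',W\}\in Y$, which no duality in $M$ fixes. If $V=U\oplus W$, take $V_1=W$. If $U\subset W$, take the larger of $W/U$ and $U^*$.
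\item $T$ is not linear and $y=U$ is totally singular, but $U$ is not of dimension $n/2$ in an orthogonal space. If $\dim U\le n/3$, take $y'=U'\subseteq U^\perp$ and $V_1=U^\perp/U$. Otherwise take any $y'=U'\in Y$ and $V_1=U^*$.
\item $y=U$ is nondegenerate of dimension at most $n/2$, or is a nonsingular $1$-space in an orthogonal space with $p=2$. Take $V_1=U^\perp/(U\cap U^\perp)$ and $y'=U'=\{u+f(u)w:u\in U\}$, where $0\ne f\in U^*$ and $\langle w\rangle\subseteq U^\perp$ is a point.
\item $y$ is a quadratic form $Q$ with polar form $\beta$. Take $V_1=(V,Q)$ and $y'=Q+\beta(\,\cdot\,,w)^2$, where $w\ne0$ and $Q(w)=0$. Here the point is $\langle w\rangle$.
\end{enumerate}
For a product action, the component is as in (a) or (e), and we make the corresponding change in the first coordinate of $y$ only.

Two subspace actions remain, both with $y=U$ of dimension $n/2$. If $U$ is totally singular in an orthogonal space, the subspaces in $Y$ meeting $U$ in codimension $2$ form a suborbit that maps onto the $2$-spaces of $U^*$. By Lemma~\ref{lem.Covering}, $J$ induces an admissible action of type (a) on these, which we have just excluded.

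If $T$ is linear and $A$ contains a duality, the subspaces $U'$ form a suborbit that maps onto the product of the point sets of $U^*$ and $V/U$. So $J$ is edge-transitive on the complete bipartite graph on these two sets, and each set lies in a single $J$-orbit. By Lemma~\ref{lem.Covering}, $\bar J$ contains both linear groups. The action of $J$ on the product is then a primitive product action or has a quotient of type (a), and both have been excluded.
\end{proof}

\section{Groups of Lie type of bounded rank}\label{sec.Bounded}

It is here that the fourth family of Theorem~\ref{thm.A} appears.

\begin{proposition}\label{prop.Bounded}
Fix $\ell$, and let $T$ be a simple group of Lie type of untwisted rank at most $\ell$ and of large order. A primitive admissible group with a minimal normal subgroup of the form $T^k$ is $\PGL_2(q)$ acting on the cosets of a dihedral group of order $2(q+1)$.
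\end{proposition}

\begin{setup}
In this section, ``large'' and ``bounded'' may depend on $\ell$. Write $T=\mathbf G_\sigma/Z(\mathbf G_\sigma)$, where $\mathbf G$ is simple and simply connected in characteristic $p$, of rank $r\le\ell$ and with $N$ positive roots. Let $q$ be the level of $\sigma$, so that Suzuki and Ree groups are defined over $\F_{q^2}$. We use the following results from \cite[Sections 2.5, 2.6 and 3.1]{GoLS98}.
\begin{itemize}
\item $\aut T=\operatorname{Inndiag}(T)\rtimes\Phi\Gamma$, where the group $\Phi\Gamma$ of field and graph automorphisms is the direct product of a cyclic group and a subgroup of $S_3$.
\item (Tits) A proper subgroup containing a Sylow $p$-subgroup lies in a proper parabolic subgroup.
\item (Borel--Tits) A nontrivial $p$-subgroup $U$ canonically determines a proper parabolic subgroup, and $N_T(U)$ is parabolic if $U=O_p(N_T(U))$.
\end{itemize}
\end{setup}

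\begin{lemma}\label{lem.Character}
Let $T$ be large, let $T\le A_1\le\aut T$ with $A_1$ generated by involutions, and let $P<T$ be parabolic. Then $N_{A_1}(P)$ has an abelian quotient in which some element of $P$ has order greater than $2$.
\end{lemma}
\begin{proof}
Take $P$ standard, and let $\hat P$ be its normalizer in $\operatorname{Inndiag}(T)$. Then $N_{A_1}(P)\le\hat P\rtimes\Sigma$, where $\Sigma$ lies in the subgroup $\Sigma_0$ generated by the involutions of $\Phi\Gamma$. We have $|\Sigma_0|\le12$. The group $C:=\hat P/O^{p'}(P)$ is abelian, and the map $x\mapsto\prod_{s\in\Sigma}x^s$ on $C$ is $\Sigma$-invariant. It therefore gives a homomorphism $\hat P\rtimes\Sigma\to C$. So it suffices to find $h\in P$, centralized by $\Sigma_0$, whose image in $C$ has order greater than $24$.

Let $h=\prod_\alpha h_\alpha(t_\alpha)$, with $\alpha$ running over the simple roots. Usually we let all the $t_\alpha$ equal one primitive element of the subfield of $\F_q$ fixed by $\Sigma_0$, which has at least $\sqrt q$ elements. If instead $T$ is a Suzuki or Ree group, or $\Sigma_0$ is generated by an involution with such a centralizer, we take $h$ in the standard Cartan subgroup of that group, with each $t_\alpha$ primitive in its field. Let $\alpha$ be a simple root outside the Levi factor of $P$. Its fundamental weight is a character of the parabolic subgroup of $\mathbf G$ that kills unipotent elements and takes the value $t_\alpha$ at $h$. As $|Z(\mathbf G_\sigma)|\le\ell+1$, the image of $h$ in $C$ has large order.
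\end{proof}

\begin{lemma}\label{lem.NoParabolic}
Let $E$ be a central product of large quasisimple groups of Lie type, of bounded rank and characteristic $p$. If $J$ normalizes $E$ and is admissible in $JE$, then $J$ normalizes no nontrivial $p$-subgroup of $E$.
\end{lemma}
\begin{proof}
Suppose that it does. Project the $p$-subgroup to the simple factors of $E/Z(E)$, and apply the Borel--Tits Theorem. We obtain a $J$-orbit of $k\ge1$ factors, isomorphic to $T$ say, and a $J$-invariant product $P^k$ of proper parabolic subgroups of these factors. Let $(Y,A)$ be the admissible group induced by $JE$ on the conjugates of $y:=P^k$. Then $T^k\le A\le A_1\wr S_k$, where $T\le A_1\le\aut T$, and $A_1$ is generated by involutions (by Lemma~\ref{lem.Line} if $k\ge2$). Now $P^k\le A_y\le N_{A_1}(P)\wr S_k$. Multiplying the homomorphism of Lemma~\ref{lem.Character} over the coordinates, we find an abelian quotient of $A_y$ of exponent greater than $2$. But $A_y$ is generated by involutions.
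\end{proof}

\begin{lemma}\label{lem.Toral}
Let $T$ be large, let $(Y,A)$ be admissible and almost simple with socle $T$, and let $J$ be a vertex group. Then $J\cap T$ has an abelian $p'$-subgroup of bounded index.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem.NoParabolic}, $J$ normalizes no nontrivial $p$-subgroup of $T$. In particular $O_p(J\cap T)=1$. Now $T$ is linear of bounded degree $d$ in characteristic $p$. By \cite[Theorem~0.2]{LP11}, $J\cap T$ has normal subgroups $J_2\le J_1$ such that $J_1$ has bounded index, $J_2$ is an abelian $p'$-group, and $J_1/J_2$ is a direct product of simple groups of Lie type in characteristic $p$. The number and the ranks of these factors are bounded in terms of $d$, and we must bound their orders.

The centralizer of $J_2$ in $J\cap T$ has index at most $d!$, so every large factor comes from a component of $J\cap T$. Suppose that there is a large factor. Let $E\trianglelefteq J$ be the product of the components whose simple quotients have the greatest order, and let $S$ be a Sylow $p$-subgroup of $E$.

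We first show that $N_T(S)\le N_T(E)$. Let $g\in N_T(S)$. The group $D:=J\cap J^g$ contains $S$ and is admissible in $DE$. If some component of $E$ were not contained in $D$, Tits' Lemma would give $O_p(D\cap E)\ne1$, contrary to Lemma~\ref{lem.NoParabolic}. So $E^{g^{-1}}\le J\cap T$. This perfect group has no proper subgroup of bounded index, so it lies in $J_1$, and it projects trivially to the smaller factors of $J_1/J_2$. Hence $E^{g^{-1}}=E$.

Next let $R:=O_p(N_T(S))$. Then $[R,N_E(S)]\le R\cap E=S$, so $R$ centralizes the Cartan subgroup $N_E(S)/S$. Over a large field, a nontrivial element of $\Phi\Gamma$ acts nontrivially on a Cartan subgroup. So $R$ normalizes each component of $E$ and induces inner-diagonal automorphisms on it, which are inner because $R$ is a $p$-group. Thus $R=SC_R(E)$. Moreover, $C_R(E)$ is normal in $C_T(E)$, and $O_p(C_T(E))=1$ because $J$ normalizes it. Therefore $R=S$.

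By the Borel--Tits Theorem $N_T(S)$ is parabolic, and hence so is $N_T(E)$. As $J$ normalizes $O_p(N_T(E))$, this group is trivial, so $N_T(E)=T$. Then $T=E\le J$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.Bounded}]
Product type is excluded by Corollary~\ref{cor.Socle}, Fact~\ref{fact.TwoTrans} and Lemma~\ref{lem.NoParabolic}. Let $J$ be a vertex group at $y$.

Suppose that $A$ is almost simple. Up to bounded factors, $|T|$ is $q^{2N+r}$, while $\kappa(A)=O(q^r)$ by \cite[Corollary~1.2]{FG12} and $|\out T|=O(\log q)$. So Lemma~\ref{lem.Generous}(1) shows that $|J\cap T|$ is at least a constant multiple of $q^N/\log q$. On the other hand, an abelian $p'$-subgroup of $T$ normalizes a $\sigma$-stable maximal torus \cite[II.5.16]{SS70}, so Lemma~\ref{lem.Toral} gives $|J\cap T|=O(q^r)$. Hence $N=r$, that is, $T=\PSL_2(q)$. Now $A_y\cap T$ has no nontrivial normal $p$-subgroup, and it contains a cyclic group of order at least a constant multiple of $q/\log q$. By Dickson's list of subgroups, $A_y$ is the normalizer of a maximal torus.

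If the torus is split, then $Y$ is the set of $2$-subsets of the projective line, and we may take $y=\{0,\infty\}$. Let $\mu$ be the square of a primitive element. An involution of $A_y$ swaps $\{0,1\}$ and $\{0,\mu\}$. It fixes $0$ and $\infty$, so it is semilinear on $\F_q$, contrary to Lemma~\ref{lem.Semilinear}.

So the torus is nonsplit. Its normalizer in $\PGamL_2(q)$ is $C\rtimes\aut\F_{q^2}$, with $C$ cyclic of order $q+1$. Since $A_y$ is generated by involutions, its image in $\aut\F_{q^2}$ has order at most $2$, and $A\le\PGL_2(q)$. Suppose that $q$ is odd and $A=T$. Then $A_y$ is dihedral of order $q+1$, and its elements of order greater than $2$ fix only $y$. By Lemma~\ref{lem.Generous}(2), every other point must be fixed by one of the $(q+1)/2$ involutions in $A_y\setminus C$. The involutions of $T$ form a single class of size at least $|Y|$, and at most $(q+3)/2$ of them lie in $A_y$, so each fixes at most $(q+3)/2$ points. Thus $q(q-1)/2\le(q+1)(q+3)/4$, which is false for large $q$. So $A=\PGL_2(q)$.

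Finally, suppose that $A$ is of diagonal type. By Proposition~\ref{prop.Diagonal}, the socle has at most three factors, so the quotient of $A_y$ by $F:=\inn T$ is solvable. Set $K:=J$ if $F\not\le J$, and otherwise set $K:=J_{y'}$ for some $y'\ne y$. In both cases $F\not\le K$ and $K$ is admissible in $KF$. Lemma~\ref{lem.Component} now gives an almost simple primitive admissible group with socle $T$. By the above $T=\PSL_2(q)$, contrary to Proposition~\ref{prop.Diagonal}.
\end{proof}

Choose $\ell$ so that Proposition~\ref{prop.Classical} covers all the groups of Lie type of greater rank. The last three sections then combine as follows.

\begin{corollary}\label{cor.Nonabelian}
If $T$ is a large nonabelian simple group, then a primitive admissible group with a minimal normal subgroup $T^k$ belongs to family \textup{(1)} or \textup{(4)} of Theorem~\ref{thm.A}.
\end{corollary}

\section{Affine type}

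The remaining work concerns linear groups. We will apply the following to vertex groups.

\begin{proposition}\label{prop.Linear}
Let $V$ be a vector space over $\F_p$ with $|V|$ large, and let $L\le\GL(V)$ be an irreducible primitive linear group that acts admissibly on each of its orbits. Then either $V=\F_p$ and $L\le\{\pm1\}$, or $V$ is an anisotropic plane over an extension of $\F_p$ and $L=O(V)$.
\end{proposition}

\begin{setup}
Every normal subgroup of $L$ acts homogeneously on $V$. Let $Z$ be a maximal abelian normal subgroup. It spans a field $\F_q$ of endomorphisms, and we set $d:=\dim_{\F_q}V$. Then $L\le\GamL_d(q)$, and its linear part is $L_0:=C_L(Z)$. Set $s:=|L_0:Z|$. As $L$ is faithful on each nonzero orbit, it is generated by involutions, and any two vectors in an orbit are swapped by an involution. Hence $|L:L_0|\le2$, and $|Z|\le\sqrt q+1$ by Lemma~\ref{lem.Semilinear}.
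\end{setup}

\begin{lemma}\label{lem.LinearComponents}
There is an absolute constant $a$ such that $|F/Z(F)|\le e^a$ for every component $F$ of $L$, where $e$ is the least degree of a nontrivial representation of $F$ in characteristic $p$.
\end{lemma}
\begin{proof}
As $e\ge2$, we may assume that $F/Z(F)$ is large. The product of all components acts homogeneously and normalizes $F$, so $F$ fixes no nonzero vector. Thus Lemma~\ref{lem.Component} applies to $F$ and $L_v$ for every $v\ne0$. By Corollary~\ref{cor.Nonabelian}, $F/Z(F)$ is $\alt(m)$ or $\PSL_2(t)$.

In the first case, Lemma~\ref{lem.OneLetter} shows that each vector is fixed by some $F_i$. Take nonzero vectors $v_1$ and $v_2$ fixed by $F_1$ and $F_2$. Then $v_1+v_2$ is fixed by $F_1\cap F_2$ and by some $F_i$, and it is nonzero because $\langle F_1,F_2\rangle=F$. If $i=1$ or $i=2$, then $F$ fixes $v_2$ or $v_1$, respectively. Otherwise $F=\langle F_i,F_1\cap F_2\rangle$ fixes $v_1+v_2$. So this case does not occur.

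In the second case, the image of $L_v\cap F$ in $\PSL_2(t)$ has order dividing $2(t+1)$ for all $v\ne0$. A Sylow $p$-subgroup of $F$ fixes a nonzero vector, so $p\nmid t$. Then $e\ge(t-1)/2$ by \cite{LS74}.
\end{proof}

\begin{lemma}\label{lem.LinearOrder}
If $d\ge2$, then $\log s=O((\log d)^2)$.
\end{lemma}
\begin{proof}
An abelian normal subgroup of $L$ inside $L_0$ lies in $Z$. If $F(L_0)$ had class $j\ge3$, the $(j-1)$st term of its lower central series would be a noncentral subgroup of this kind. So $F(L_0)$ has class at most $2$ and center $Z$. Representatives of distinct cosets of $Z$ then afford distinct characters of $F(L_0)$ under conjugation, so they are linearly independent, and $|F(L_0):Z|\le d^2$.

Over the algebraic closure of $\F_q$, an irreducible submodule of $V$ for the product of the components is a tensor product of nontrivial modules, one for each component. So by Lemma~\ref{lem.LinearComponents}, the generalized Fitting subgroup $F^*$ of $L_0$ satisfies $f:=|F^*:Z|\le d^{a+2}$. Now $L_0/Z$ acts faithfully on $F^*$ and centralizes the cyclic group $Z$. Hence $s\le|\aut(F^*/Z)|\cdot|\operatorname{Hom}(F^*/Z,Z)|\le f^{1+\log_2f}$.
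\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.Linear}]
Suppose that $d\ge2$. We will find a regular orbit. A nonzero vector with nontrivial stabilizer is fixed by an involution outside $L_0$ or by an element of $L_0\setminus Z$. There are at most $(\sqrt q+1)s$ involutions outside $L_0$, and each fixes $q^{d/2}$ vectors. At most $ds$ elements $g\in L_0\setminus Z$ have the eigenvalue $1$. For such a $g$, the normal subgroup $Z\langle g^L\rangle$ is nonabelian, and it is generated by $Z$ and at most $\log_2s$ conjugates of $g$. A vector fixed by these conjugates is fixed by the derived subgroup of $Z\langle g^L\rangle$, so it is zero. Thus the fixed space of $g$ has codimension at least $d/\log_2s$. The proportion of vectors that are nonzero and have nontrivial stabilizer is therefore at most
\[(\sqrt q+1)\,s\,q^{-d/2}+ds\,q^{-\lceil d/\log_2(2s)\rceil}.\]
By Lemma~\ref{lem.LinearOrder}, this tends to $0$ as $q^d\to\infty$. So $L$ has a regular orbit, and by Lemma~\ref{lem.Generous}(2) it is an elementary abelian $2$-group. Irreducibility gives $|V|=p$, contrary to $d\ge2$.

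Thus $d=1$ and $L_0=Z$. If $|Z|\le2$, then $q=p$ and $L\le\{\pm1\}$. Otherwise Lemma~\ref{lem.Semilinear} shows that $q=q_0^2$ and that $L$ is a nonabelian dihedral subgroup of the orthogonal group of the norm form $\F_q\to\F_{q_0}$. It has no regular orbit, so each nonzero vector is fixed by one of its $|Z|$ reflections. This gives $|Z|(q_0-1)\ge q_0^2-1$, so $L$ is the full orthogonal group.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm.A}]
We saw in Section~2.2 that the listed groups occur. Let $(Y,A)$ be primitive and admissible of large degree. By Propositions~\ref{prop.Product} and~\ref{prop.Diagonal}, the number of coordinates is bounded in product and diagonal type. So if the socle is nonabelian, its simple factors are large by Corollary~\ref{cor.Socle}, and Corollary~\ref{cor.Nonabelian} applies.

Suppose that $A$ is a product action with abelian socle. Its component is then a $2$-transitive affine group on a large vector space $\Delta$. The points with exactly one nonzero coordinate form a suborbit, in which $(\Delta\setminus\{0\})\times\{0\}^{k-1}$ is a block for a vertex group. So some subgroup of $\GL(\Delta)$ acts transitively and admissibly on the nonzero vectors. Such a group is irreducible and primitive, but the groups in Proposition~\ref{prop.Linear} are not transitive.

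So $A=V\rtimes A_0$ with $A_0$ a primitive linear group. A vertex group $J$ at $0$ has the same orbits as $A_0$, so it is irreducible. If $J$ permuted the summands of a decomposition $V=\bigoplus V_i$, then $A_0$ would preserve $\bigcup V_i$, and hence would permute the $V_i$, these being the maximal subspaces of the union. So $J$ is primitive, and Proposition~\ref{prop.Linear} applies to it.

If $V=\F_p$, then $A_0=J$, and $A$ is dihedral by generous transitivity. Otherwise $J=O(V)$ for an anisotropic plane $V$. The elements of $A_0$ are additive and preserve the values of the quadratic form, hence those of its nondegenerate polar form. They are therefore linear over the field of definition of the form, and $A_0=O(V)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.B}]
Take a maximal chain of blocks $\{x\}=B_0\subset\cdots\subset B_t=X$, with corresponding primitive sections of degrees $m_1,\ldots,m_t$. Every composition factor of a transitive group is a composition factor of one of the sections along such a chain. So (1) follows from Theorem~\ref{thm.A}.

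For (2), let $\omega$ be the size of a largest monochromatic clique. Let $r_i$ be the number of colors that occur between distinct translates of $B_{i-1}$ in $B_i$. By homogeneity these sets of colors are disjoint, so $\sum r_i=r$, while $\prod m_i=n$. It suffices to show that $m_i\le(\omega+c)^{r_i}$. The $i$th section has rank at most $r_i+1$. In families (2), (3) and (4) the degree is at most a constant times the square of the rank, so $m_i\le c^{r_i}$ for a suitable $c$. The same holds for the finitely many exceptions.

Now let the section be $(Y,A)$ with $A=\sym(Y)$, covered by $B_i$. We choose vertices $x_1,x_2,\ldots$ over distinct points $y_1,y_2,\ldots$, and sets $B_i=O_0\supseteq O_1\supseteq\cdots$, such that $x_j\in O_{j-1}$ and $O_j$ is an orbit of $G_{x_1,\ldots,x_j}$ mapping onto $Y\setminus\{y_1,\ldots,y_j\}$. This is possible until only a bounded number $m_0$ of points remain, because Lemma~\ref{lem.OneLetter} shows inductively that $A[x_1,\ldots,x_j]$ contains $\alt(Y\setminus\{y_1,\ldots,y_j\})$. For $j<l$, the color of $\{x_j,x_l\}$ depends only on $j$. By the pigeonhole principle $\omega\ge(m_i-m_0)/r_i$, so $m_i\le r_i\omega+m_0\le(\omega+m_0)^{r_i}$.
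\end{proof}

\end{document}
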